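# Exact uniform convergence rates for isotonic distributional regression in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mösching and Dümbgen proved that isotonic distributional regression with a real covariate has uniform error $O_P((\log n/n)^{\alpha/(2\alpha+1)})$ under an $\alpha$-Hölder condition. We determine the exact worst-case rate of this estimator for covariates in $[0,1]^d$. It is $((\log n)^{3/2}/n)^{\alpha/(2\alpha+2)}$ for $d=2$ and $n^{-\alpha/(d(\alpha+1))}$ for $d\ge3$. Hence the estimator is not minimax optimal in sup-norm for any $d\ge2$. For $d=1$ we find the sharp constant in the theorem of Mösching and Dümbgen.

## 1. Setting and previous results

We order $\mathbb R^d$ componentwise and write $\|\cdot\|$ for the maximum norm and $\mathbf 1=(1,\dots,1)$. A box $R$ is a product of intervals, and $|R|$ is its volume. A set $L$ is a *lower set* if $w\le z\in L$ implies $w\in L$. Complements of lower sets are *upper sets*. Throughout, $n\ge2$ and $\rho_n=(\log n)/n$.

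Given covariates $X_1,\dots,X_n\in\mathbb R^d$, the responses $Y_i$ are independent with distribution functions $F_{X_i}$. We assume stochastic order: $x\mapsto F_x(y)$ is antitonic (non-increasing) for every $y$.

*Isotonic distributional regression* (IDR) estimates $x\mapsto F_x(y)$ by an antitonic $[0,1]$-valued function $x\mapsto\hat F_x(y)$ minimizing
$$\sum_{i=1}^n\big(1\{Y_i\le y\}-\hat F_{X_i}(y)\big)^2 .$$
The minimizer is unique at the design points. Our results hold for every antitonic extension to other points.

For a compact box $I$, a set $J\subset\mathbb R$, and constants $\alpha\in(0,1]$ and $\Lambda>0$, the Hölder condition is
$$|F_x(y)-F_w(y)|\le\Lambda\|x-w\|^\alpha\qquad(x,w\in I,\ y\in J).\tag{H}$$
Put $I[h]=\{x:[x-h\mathbf 1,x+h\mathbf 1]\subset I\}$ and
$$\Delta_n(h)=\sup_{x\in I[h],\,y\in J}|\hat F_x(y)-F_x(y)|.$$

**Known results for $d=1$.** Mösching and Dümbgen [14, Theorem 3.3] proved that $\Delta_n(h)\le C\rho_n^{\alpha/(2\alpha+1)}$ with probability tending to one, for $h\asymp\rho_n^{1/(2\alpha+1)}$ and asymptotically dense designs. Bladt et al. [1] extended this bound to censored data. Madrid Padilla et al. [13] bounded the risk averaged over the design. Durot, Kulikov and Lopuhaä [5] found the limit law of the uniform error for a single smooth, strictly monotone function. That result covers neither Hölder classes nor the supremum over $y$.

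**Known results for $d\ge2$.** Henzi, Ziegel and Gneiting [10] proved uniform consistency of IDR, without a rate.

For isotonic least squares, Han et al. [8] and Han [7] showed that the worst-case squared $L_2$ risk is $n^{-1/d}$, which is minimax, both up to logarithms. At a fixed $y$, monotonicity and (H) turn this into a uniform bound of only $n^{-\alpha/(d(2\alpha+d))}$, up to logarithms.

Sharp pointwise or uniform results exist for other estimators: block estimators [6, 2, 9] and Lipschitz-constrained least squares [15]. I know of no sharp pointwise or uniform rate for IDR, or for isotonic least squares, in any dimension $d\ge2$.

## 2. New results

### Multivariate covariates

For $d\ge2$ we take $I\subset[0,1]^d$ and assume:

**(D)** The $X_i$ are i.i.d. on $[0,1]^d$ with a density $g$ satisfying $0<b\le g\le B<\infty$.

Define
$$r_n=\begin{cases}\big((\log n)^{3/2}/n\big)^{\alpha/(2\alpha+2)},&d=2,\\[2pt] n^{-\alpha/(d(\alpha+1))},&d\ge3,\end{cases}\qquad h_n=r_n^{1/\alpha}.$$

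**Theorem 1 (exact rate).** Let $d\ge2$ and assume (D).

(a) Under (H), $P(\Delta_n(h_n)>Cr_n)\le n^{-2}$, where $C=C(d,b,B,\alpha,\Lambda)$.

(b) Let $x_0=\frac12\mathbf 1$. There is a stochastically ordered family $(F_x)$, not depending on $n$ and satisfying (H) with $I=[0,1]^d$ and $J=\mathbb R$, such that for some $c>0$,
$$P\big(\hat F_{x_0}(0)-F_{x_0}(0)\ge c\,r_n\big)\to1 .$$

So the rate in (a), including the power of the logarithm, cannot be improved even at one interior point and one threshold.

Part (a) follows from an inequality that needs no smoothness. Put
$$\phi(v)=\begin{cases}v^{1/2}(\log(e+v))^{3/4},&d=2,\\ v^{1-1/d},&d\ge3,\end{cases}\qquad \Phi(v)=\phi(v)+\sqrt{v\log n}+\log n .$$

**Theorem 2.** Let $d\ge2$ and assume (D). There is $C=C(d,b,B)$ such that the following holds with probability at least $1-n^{-2}$. For all $y\in\mathbb R$ and all $u\le x$ in $[0,1]^d$ with $N:=n|[u,x]|>0$,
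$$\hat F_x(y)\le F_u(y)+C\,\frac{\Phi(N)}N,\qquad \hat F_u(y)\ge F_x(y)-C\,\frac{\Phi(N)}N .$$

The next statement uses standard arguments and serves as a benchmark.

**Proposition 3.** Let $d\ge2$ and assume (D). Consider all stochastically ordered families satisfying (H) with $I=[0,1]^d$ and $J=\mathbb R$. The minimax rate, in probability, for the supremum error over $[\frac14,\frac34]^d\times\mathbb R$ is $\rho_n^{\alpha/(2\alpha+d)}$. It is attained by a stochastically ordered estimator without tuning parameters.

Thus IDR loses exactly the factor $(\log n)^{\alpha/(4\alpha+4)}$ when $d=2$, and a power of $n$ when $d\ge3$. For example, let $d=3$ and $\alpha=1$. Up to logarithms, the $L_2$ theory gives $n^{-1/15}$, the exact rate is $n^{-1/6}$, and the minimax rate is $n^{-1/5}$.

### A real covariate

For $d=1$ we allow fixed or random triangular designs, as in [14], and assume:

**(D1)** For every $\gamma>0$, with probability tending to one, each interval $I'\subset I$ with $|I'|\ge\gamma\rho_n^{1/(2\alpha+1)}$ contains at least $(1-\gamma)bn|I'|$ design points.

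This is assumption (A.2) of [14], required for all $C_2<b$ and $C_3>0$. It holds in both examples given there: equidistant points with spacing $1/(bn)$, and i.i.d. points with density at least $b$ on $I$.

**Theorem 4 (sharp constant).** Let $d=1$ and put
$$t_n=\Lambda^{1/(2\alpha+1)}\Big(\frac{\alpha+1}{4\alpha^2b}\,\rho_n\Big)^{\alpha/(2\alpha+1)},\qquad \delta_n=(t_n/\Lambda)^{1/\alpha}.$$

(a) Under (H) and (D1), $\Delta_n(2\delta_n)\le(1+o_P(1))\,t_n$.

(b) Let $X_i=i/(bn)$, $I=[0,1/b]$, $J=\mathbb R$ and
$$F_x(y)=1\{y\ge0\}\min\{1,\tfrac12+\Lambda(y-x)_+^\alpha\}.$$
Then (H) and (D1) hold, and $\Delta_n(2\delta_n)/t_n\to1$ in probability.

For $\alpha=1$ the constant in front of $(\Lambda\rho_n/b)^{1/3}$ is $2^{-1/3}\approx0.79$. Optimizing the proof in [14] gives $3\cdot2^{-2/3}\approx1.89$.

### Remarks

1. *Quantiles.* Suppose $F_x^{-1}$ is $\kappa^{-1}$-Lipschitz on $(\beta_1,\beta_2)$, as assumption (A.3) of [14] implies. If $\sup_y|\hat F_x(y)-F_x(y)|\le\Delta$, then every $\beta$-quantile $q$ of $\hat F_x$ satisfies $F_x(q-)\le\beta+\Delta$ and $F_x(q)\ge\beta-\Delta$. Hence $|q-F_x^{-1}(\beta)|\le\Delta/\kappa$ for $\beta\in(\beta_1+\Delta,\beta_2-\Delta)$. So our upper bounds with $J=\mathbb R$ transfer to isotonic quantiles.

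2. *Mean regression.* Theorems 1 and 2 also hold for ordinary isotonic least squares with responses in $[0,1]$. The proofs are the same, without the discretization in $y$.

3. *Scope.* Sharpness refers to the worst case of IDR over the Hölder class. Particular families may be estimated faster.

## 3. Level sets

Write
$$\varepsilon_i(y)=1\{Y_i\le y\}-F_{X_i}(y),\qquad S_y(A)=\sum_{i:X_i\in A}\varepsilon_i(y),$$
and let $\#A$ be the number of $i$ with $X_i\in A$. Apart from monotonicity, we use only the following classical property of the estimator (cf. [17]).

**Lemma 5.** Fix $y$ and put $Z_i=1\{Y_i\le y\}$ and $\hat f_i=\hat F_{X_i}(y)$. For every real $t$, upper set $U$ and lower set $L$,
$$\sum_{X_i\in U,\ \hat f_i\ge t}(Z_i-\hat f_i)\ge0,\qquad\sum_{X_i\in L,\ \hat f_i\le t}(Z_i-\hat f_i)\le0 .$$

*Proof.* Clipping to $[0,1]$ does not increase the sum of squares, so $(\hat f_i)$ is optimal among all antitonic real vectors.

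Subtract a small $s>0$ from the $\hat f_i$ occurring in the first sum. If $X_i\le X_j$, and $i$ occurs but $j$ does not, then $X_j\in U$ and hence $\hat f_j<t\le\hat f_i$. So the new vector is antitonic for small $s$. The derivative of the sum of squares at $s=0$ is therefore nonnegative, which is the first claim. The second is symmetric. ∎

## 4. Noise sums over lower sets

In Sections 4–7 we assume $d\ge2$ and (D), and write $\ell=\log n$. In this section and in the proof of Theorem 2, the constants $c,C$ depend only on $d,b,B$. The functions $\phi$ and $\Phi$ are increasing, and
$$\Phi(\lambda v)\le\lambda^{1-1/d}(1+\log\lambda)\,\Phi(v)\qquad(\lambda\ge1).\tag{1}$$
The same inequality holds for $\phi$.

Besides textbook probability inequalities, we use one deep result.

**Up-right matching theorem** (Shor [18], Leighton and Shor [12], Rhee and Talagrand [16]). Take two independent samples of $m$ uniform points in $[0,1]^2$. Match as many points of the first sample as possible to distinct points of the second sample lying to their upper right. The number $U_m$ of unmatched points in either sample lies between $c\sqrt m(\log m)^{3/4}$ and $C\sqrt m(\log m)^{3/4}$ with probability tending to one.

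The next lemma is essentially known; for $d\ge3$ compare [4, 7].

**Lemma 6.** Let $\xi_i$ be i.i.d. on a box $R\subset[0,1]^d$ of positive volume, with density proportional to $g$. Let $\sigma_i$ be independent fair signs, and put
$$a(m)=E\sup_{L\text{ lower}}\sum_{i=1}^m\sigma_i1_L(\xi_i).$$
Then $c\phi(m)\le a(m)\le C\phi(m)$.

*Proof.* **Reduction to the uniform law.** For any density, $a$ is subadditive, and it is nondecreasing by Jensen's inequality. Rescale $R$ to the unit cube. The density then lies in $[1/q,q]$, where $q=\lceil B/b\rceil$.

Suppose two densities satisfy $g'\ge g''/q$. Then $g'$ is a mixture with weight $1/q$ on $g''$. A $g'$-sample of size $qm$ thus contains a $g''$-sample of size $\mathrm{Bin}(qm,1/q)$, which is at least $m$ with probability at least $1/2$. Hence
$$a_{g''}(m)\le2a_{g'}(qm)\le2q\,a_{g'}(m).$$
Applying this in both directions, we may assume that the $\xi_i$ are uniform on $[0,1)^d$.

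**The case $d=2$.** By Hall's theorem, $U_m$ is the largest excess of the second sample over the first in a lower set. Moving one point changes $U_m$ by at most one, so $\operatorname{Var}U_m\le Cm$. The matching theorem therefore gives $EU_m\asymp\phi(m)$.

Among $2m$ signed points, we can balance the signs by flipping $|\sum\sigma_i|/2$ of them, chosen independently of the positions. Hence $|a(2m)-EU_m|\le\sqrt{2m}$. Monotonicity and $a(1)=1/2$ handle odd and small $m$.

**The case $d\ge3$, upper bound.** Divide $[0,1)^d$ into half-open cubes of side $1/k$, indexed by $\nu\in\{0,\dots,k-1\}^d$. We need two counts.

- The index set has at most $\binom{2k}{k}^{k^{d-2}}\le4^{k^{d-1}}$ lower subsets, because each two-dimensional slice is described by a lattice path.
- At most $dk^{d-1}$ cubes meet both a given lower set and its complement, because each diagonal chain $\nu,\nu+\mathbf 1,\nu+2\cdot\mathbf 1,\dots$ contains at most one such cube.

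For $k=2^j$, let $L_j$ be the union of the cubes contained in $L$, and $\bar L_j$ the union of those meeting $L$. Put $L_{-1}=\emptyset$, and choose $p$ with $m^{1/d}\le2^p<2m^{1/d}$. Then
$$\sum_i\sigma_i1_L(\xi_i)\le\sum_{j=0}^p\sum_i\sigma_i1_{L_j\setminus L_{j-1}}(\xi_i)+\sum_i1_{\bar L_p\setminus L_p}(\xi_i).$$
The sets at level $j$ have volume at most $C2^{-j}$, and there are at most $\exp(C2^{j(d-1)})$ of them. The same holds for the sets $\bar L_p\setminus L_p$, with $j=p$. Bernstein's maximal inequality gives
$$a(m)\le C\sum_{j=0}^p\Big(\sqrt{m\,2^{j(d-2)}}+2^{j(d-1)}\Big)+Cm2^{-p}\le Cm^{1-1/d}.$$

**The case $d\ge3$, lower bound.** Take $k=\lceil m^{1/d}\rceil$. Some layer $\{\nu:\sum_j\nu_j=s\}$ contains at least $k^{d-1}/d$ cubes. The union of all lower layers and any subcollection of this layer is a lower set. Choose the cubes of the layer whose sum of signs is positive.

The lower layers contribute zero in expectation. Each cube contains exactly one point with probability $mk^{-d}(1-k^{-d})^{m-1}\ge2^{-d}/e$, and that point has positive sign with probability $1/2$. Hence $a(m)\ge ck^{d-1}$. ∎

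**Lemma 7.** With probability at least $1-n^{-2}$, the following hold for all boxes $R\subset[0,1]^d$, all $y$, all lower sets $L$ and all upper sets $U$. With $v=n|R|$:

(i) $bv/2-C\ell\le\#R\le2Bv+C\ell$;

(ii) $|S_y(L\cap U\cap R)|\le C\Phi(v)$;

(iii) $|S_y(R)|\le C(\sqrt{v\ell}+\ell)$.

*Proof.* The set $L\cap U$ is the difference of the nested lower sets $L$ and $L\setminus U$. So we may drop $U$ in (ii).

First fix $R$ and $y$. Bernstein's inequality gives (i). Condition on the set of indices with $X_i\in R$, and let $m$ be its size. Symmetrization, the contraction principle and $|\varepsilon_i(y)|\le1$ give
$$E\sup_L|S_y(L\cap R)|\le4a(m)\le C\phi(m).$$
Changing one observation changes this supremum by at most $2$. By the bounded differences inequality, it is at most $C\phi(m)+C\sqrt{m\ell}$ with high probability. Together with (i), this gives (ii). Hoeffding's inequality gives (iii). For any prescribed $A$, all failure probabilities are at most $n^{-A}$ if $C$ is large enough.

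Let $q_k$ be the smallest $k/n$-quantile of the marginal law of $Y_1$, for $1\le k<n$. Put $q_0=-\infty$, $q_n=\infty$ and $\varepsilon_i(q_0)=0$. A union bound gives (i)–(iii) for all thresholds $q_0,\dots,q_{n-1}$ and all closed boxes with vertices in $n^{-1}\mathbb Z^d$.

An arbitrary box differs from such a grid box only within $2d$ grid slabs of width $1/n$. By (i), these slabs contain at most $C\ell$ points. For $q_k\le y<q_{k+1}$,
$$\sum_i|\varepsilon_i(y)-\varepsilon_i(q_k)|\le\sum_i\Big(1\{q_k<Y_i<q_{k+1}\}+P(q_k<Y_i<q_{k+1}\mid X_i)\Big).$$
The summands on the right are independent, lie in $[0,2]$, and have mean at most $2/n$. By Bernstein's inequality, the sum is at most $C\ell$ for all $k$, outside an event of probability $n^{1-A}$. Both approximation errors are absorbed in (i)–(iii). ∎

## 5. The upper bounds

In dimension one, the argument of [14] controls noise averages over all intervals. Here the estimator averages over random sets that may have long thin arms, and a direct bound over all such sets loses logarithmic factors.

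We instead intersect one level set of the estimator with a moving orthant. The size of each intersection limits the arms of the next one. This yields a sublinear recursion, which we close by an absorption argument of the kind used in elliptic regularity theory.

**Proof of Theorem 2.** We work on the event of Lemma 7, so the argument is deterministic. That event is invariant under $X_i\mapsto\mathbf 1-X_i$, $\varepsilon_i\mapsto-\varepsilon_i$. It therefore suffices to prove the first inequality.

Put $\eta=\hat F_x(y)-F_u(y)$ and assume $\eta>0$. Let $C_0$ be the constant in (i), and put $c_0=b2^{-d-2}$. If $c_0N<C_0\ell$, the claim follows from $\eta\le1$ and $\Phi\ge\ell$. So assume $c_0N\ge C_0\ell$.

Let $a=x-u$. For $0<s\le\frac12$ define
$$D=\{z\in[0,1]^d:\hat F_z(y)\ge\hat F_x(y)\},\qquad D_s=D\cap\{z\ge u+sa\},\qquad k(s)=\frac{\#D_s}{c_0N}.$$
The set $D$ is a lower set of the cube and contains $x$. Hence $D_s\supset[u+a/2,x]$, and (i) gives $\#D_s\ge b2^{-d-1}N-C_0\ell\ge c_0N$. Thus
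$$1\le k(s)\le n/(c_0N).\tag{2}$$
On $D_s$ we have $\hat F_z(y)-F_z(y)\ge\eta$. Lemma 5 therefore gives
$$\eta\,c_0N\,k(s)\le S_y(D_s).\tag{3}$$

Now let $0<s\le\frac14$. Partition the orthant $\{z\ge u+2sa\}$ into the boxes
$$Q_\nu=u+sa+\prod_{j=1}^d\big[2^{\nu_j}sa_j,\ 2^{\nu_j+1}sa_j\big),\qquad\nu\in\mathbb N_0^d .$$
With $|\nu|=\sum_j\nu_j$, we have $n|Q_\nu|=2^{|\nu|}s^dN$.

Suppose that $Q_\nu$ meets $D$. Since $D$ is a lower set, $D_s$ contains the box
$$u+sa+\prod_{j=1}^d[0,2^{\nu_j}sa_j],$$
which has the same volume as $Q_\nu$. By (i) and (2),
$$\tfrac b2\,2^{|\nu|}s^dN\le c_0Nk(s)+C_0\ell\le2c_0Nk(s).$$
Hence $2^{|\nu|}s^d\le k(s)$. So at most $(1+\log_2(k(s)s^{-d}))^d$ of the boxes $Q_\nu$ meet $D$, and each of them has $n|Q_\nu|\le k(s)N$.

Apply (ii) to $D\cap Q_\nu$ for each of these boxes, and then use (1):
$$\begin{aligned}S_y(D_{2s})&\le C\big(1+\log(k(s)s^{-d})\big)^{d+1}\,k(s)^{1-1/d}\,\Phi(N)\\&\le C\,s^{-1/2}\,k(s)^{1-1/(2d)}\,\Phi(N).\end{aligned}$$
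The second line uses $(1+\log w)^{d+1}\le Cw^{1/(2d)}$ for $w\ge1$.

Combine this with (3) at $2s$ and multiply by $(2s)^d$:
$$\eta\,(2s)^dk(2s)\le C\,\frac{\Phi(N)}N\,\big(s^dk(s)\big)^{1-1/(2d)}\qquad(0<s\le\tfrac14).$$
Let $M=\sup_{0<s\le1/2}s^dk(s)$. By (2), $2^{-d}\le M<\infty$. Taking suprema gives $\eta M\le CM^{1-1/(2d)}\Phi(N)/N$. Hence $\eta\le\sqrt2\,C\,\Phi(N)/N$. ∎

**Proof of Theorem 1(a).** Put $N=nh_n^d$. From the definitions,
$$\log N\asymp\log n,\qquad\Phi(N)/\phi(N)\to1,\qquad\phi(N)/N\asymp r_n\qquad(n\to\infty).\tag{4}$$
For $x\in I[h_n]$, apply Theorem 2 to the boxes $[x-h_n\mathbf 1,x]$ and $[x,x+h_n\mathbf 1]$. By (H), the error at $(x,y)$ is at most $\Lambda h_n^\alpha+C\Phi(N)/N\le C'r_n$ for all $y\in J$. ∎

## 6. The lower bound

**Proof of Theorem 1(b).** Let $\Lambda_0=\min(\Lambda,\frac12)$. Take $Y\in\{0,1\}$ with
$$F_z(0)=f(z):=\tfrac12+\Lambda_0\|(x_0-z)_+\|^\alpha,$$
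where the positive part is taken componentwise. This family is stochastically ordered and satisfies (H). Moreover $f\ge\frac12$, with equality on $\{z\ge x_0\}$.

Write $\hat f(z)=\hat F_z(0)$, $S=S_0$ and $t=\hat f(x_0)$. The set
$$V=\{z\in[0,1]^d:\hat f(z)\le t\}$$
is an upper set of the cube containing $x_0$. By Lemma 5, every lower set $L$ satisfies
$$S(V\cap L)\le(t-\tfrac12)\,\#(V\cap L).\tag{5}$$
We construct $L$ so that $V\cap L$ is small and carries a large noise sum.

Work on the event of Lemma 7. By the proof of part (a), $|\hat f-f|\le C_1r_n$ on $I[h_n]$ for some constant $C_1$. Define $\delta\asymp h_n$ by $\Lambda_0\delta^\alpha=(2C_1+1)r_n$. For a constant $K\ge1$ chosen below, put
$$z^*=x_0+K\delta\mathbf 1,\qquad R=[x_0,z^*],\qquad R'=[x_0-\delta\mathbf 1,z^*],\qquad v=n|R|.$$
Take $n$ so large that $R'\subset I[h_n]$.

*Step 1: $V\cap\{z\le z^*\}\subset R'$.* Let $z\le z^*$ have $z_j<\frac12-\delta$ for some $j$. Let $w\in R'$ be $z^*$ with its $j$th coordinate replaced by $\frac12-\delta$. Then $z\le w$, so
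$$\hat f(z)\ge\hat f(w)\ge f(w)-C_1r_n=\tfrac12+(C_1+1)r_n>t.$$
Thus $z\notin V$.

*Step 2: a large noise sum in $R$.* For $X_i\in R$, the variables $2\varepsilon_i(0)$ are fair signs independent of the positions. Given $\#R=m$, the variable $\sup_LS(L\cap R)$ has mean $a(m)/2\ge c\phi(m)$, by Lemma 6. By bounded differences, its variance is at most $Cm=o(\phi(m)^2)$.

Also $\#R\ge bv/4$ with probability tending to one. Hence, with probability tending to one, some lower set $L$ satisfies
$$S(L\cap R)\ge2c_1\phi(v),$$
where $c_1=c_1(d,b,B)>0$ does not depend on $K$. Replace $L$ by $L\cap\{z\le z^*\}$. Then $V\cap L\cap R=L\cap R$, and $V\cap L\subset R'$ by Step 1.

*Step 3: the shell.* The set $R'\setminus R$ is a disjoint union of $d$ boxes, each of volume at most $2^{d-1}|R|/K$. By (ii) and (4), for fixed $K$,
$$|S(V\cap L\cap(R'\setminus R))|\le Cd\,\Phi(2^{d-1}v/K)=\big(Cd\,(2^{d-1}/K)^{1-1/d}+o(1)\big)\phi(v).$$
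Fix $K$ so large that this is eventually at most $c_1\phi(v)$. Then $S(V\cap L)\ge c_1\phi(v)$.

Finally, $\#(V\cap L)\le\#R'\le Cv$ by (i). So (5) and (4) give
$$t-\tfrac12\ge c\,\phi(v)/v\ge c'r_n .\qquad∎$$

## 7. The minimax benchmark

**Proof of Proposition 3.** Put $h=\rho_n^{1/(2\alpha+d)}$.

*Upper bound.* We use the block construction of [6, 2]. Let $A_{u,w}$ be the empirical distribution function of the $Y_i$ with $X_i\in[u,w]$, or a fixed distribution function if there are none. Define
$$\tilde F_x(y)=\min_{0\le u\le x}\ \max_{x\le w\le\mathbf 1}A_{u,w}(y).$$
Only finitely many different $A_{u,w}$ occur, so each $\tilde F_x$ is a distribution function. It is antitonic in $x$ by construction.

For large $n$, (i) and (iii) show that every box $R$ with $|R|\ge h^d$ satisfies
$$|S_y(R)|/\#R\le C\sqrt{\ell/(nh^d)}=Ch^\alpha.$$
Choosing $u=x-h\mathbf 1$ for the upper estimate and $w=x+h\mathbf 1$ for the lower one gives
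$$F_{x+h\mathbf 1}(y)-Ch^\alpha\le\tilde F_x(y)\le F_{x-h\mathbf 1}(y)+Ch^\alpha .$$
Now apply (H).

*Lower bound.* Choose $M\asymp h^{-(d-1)}$ points $z^k\in[\frac14,\frac34]^d$ on the hyperplane $\sum_jz_j=d/2$, at mutual distances greater than $2h$. Let $\chi$ denote clipping to $[-1,1]$. For small $\gamma>0$, put
$$f_0(z)=\tfrac12-\gamma h^\alpha\chi\Big(\frac{\sum_jz_j-d/2}{dh}\Big),\qquad f_k(z)=f_0(z)+\frac{\gamma h^\alpha}d\Big(1-\frac{\|z-z^k\|}h\Big)_+ .$$
On the support of each bump, $\partial_jf_0=-\gamma h^{\alpha-1}/d$ for all $j$. So every $f_k$ is antitonic. Each has Lipschitz constant at most $2\gamma h^{\alpha-1}$ and oscillation at most $3\gamma h^\alpha$, hence Hölder constant at most $3\gamma\le\Lambda$.

Let $P_k$ be the law of the sample when $Y\in\{0,1\}$ and $F_z(0)=f_k(z)$. The $f_k$ are $\gamma h^\alpha/d$-separated in sup-norm on $[\frac14,\frac34]^d$. For small $\gamma$ and large $n$,
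$$\mathrm{KL}(P_k,P_0)\le C\gamma^2nh^{2\alpha+d}=C\gamma^2\log n\le\tfrac1{10}\log M .$$
By Fano's inequality, every estimator has error at least $\gamma h^\alpha/(2d)$ under some $P_k$, with probability bounded away from zero. ∎

## 8. The sharp constant in dimension one

For fixed $\tau>0$ put $t=\tau t_n$ and $h=(t/\Lambda)^{1/\alpha}$. Since
$$\int_0^1(1-u^\alpha)^2\,du=\frac{2\alpha^2}{(\alpha+1)(2\alpha+1)},$$
the definition of $t_n$ gives
$$2bn\int_0^h(t-\Lambda u^\alpha)^2\,du=\tau^{2+1/\alpha}\,\frac{\log n}{2\alpha+1}.\tag{6}$$
Weights of the form $(t-\Lambda u^\alpha)_+$ are familiar from sharp sup-norm estimation and confidence bands [11, 3]. Here we insert them into the optimality conditions of Lemma 5.

**Proof of Theorem 4(a).** Fix $\tau>1$ and $\epsilon>0$ with $(1+\epsilon)\tau^{1/\alpha}\le2$. Condition on the design and order it so that $X_1\le\dots\le X_n$. For $x\in I[h]$, put
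$$w_i=\big(t-\Lambda(x-X_i)_+^\alpha\big)_+,\qquad V_k=\sum_{i\le k}w_i^2,\qquad T_k=\sup_y\Big|\sum_{i\le k}w_i\varepsilon_i(y)\Big|.$$

Write $\sum_{X_i\le x}w_i^2$ as the integral over $s\in(0,t^2)$ of the number of $i$ with $X_i\le x$ and $w_i^2>s$. These are counts of design points in subintervals of $I$. By (D1) with small $\gamma$, and by (6), with probability tending to one the design satisfies
$$\sum_{X_i\le x}w_i^2\ \ge\ v:=\frac{\tau^2\log n}{2(2\alpha+1)}\qquad\text{for all }x\in I[h].$$
We consider only such designs.

*A deterministic implication.* Suppose that $\hat F_x(y)\ge F_x(y)+t$ for some $y\in J$. The indices with $\hat F_{X_i}(y)\ge\hat F_x(y)$ form a set $\{1,\dots,k\}$ that contains every $i$ with $X_i\le x$. Hence $V_k\ge v$.

For $i\le k$ with $w_i>0$ we have $\hat F_{X_i}(y)-F_{X_i}(y)\ge w_i$. This follows from (H) if $X_i<x$, and from monotonicity otherwise. The weights are a nonnegative combination of indicators of upper sets, so Lemma 5 gives
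$$T_k\ge\sum_{i\le k}w_i\big(\hat F_{X_i}(y)-F_{X_i}(y)\big)\ge V_k\ge v.\tag{7}$$

*The probability of (7).* Fix $m$ with $V_m>0$. Symmetrize $T_m$, order the summands by $Y_i$, and apply Doob's $L^2$ inequality. This gives $ET_m\le4\sqrt{V_m}$.

Changing $Y_i$ changes $T_m$ by at most $w_i$. The bounded differences inequality thus gives $Ee^{\theta(T_m-ET_m)}\le e^{\theta^2V_m/8}$. Since $(T_k)$ is a submartingale, Doob's maximal inequality yields
$$P\Big(\max_{k\le m}T_k\ge(4+\lambda)\sqrt{V_m}\Big)\le e^{-2\lambda^2}\qquad(\lambda\ge0).$$

For each $j\ge0$, apply this to the last index in the group $\{k:\tau^jv\le V_k<\tau^{j+1}v\}$, if the group is nonempty. For large $n$, the probability that (7) holds for some $k$ is then at most
$$\sum_{j\ge0}\exp\Big(-2\big(\sqrt{\tau^{j-1}v}-4\big)^2\Big)=n^{-\tau/(2\alpha+1)+o(1)}.$$

*Uniformity in $x$.* The grid $\epsilon h\mathbb Z\cap I[h]$ has $O(n^{1/(2\alpha+1)})$ points. So, with probability tending to one, $\hat F_{x'}(y)<F_{x'}(y)+t$ for all grid points $x'$ and all $y\in J$.

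Every $x\in I[2\delta_n]$ has such a grid point $x'\in[x-\epsilon h,x]$. Therefore
$$\hat F_x(y)-F_x(y)\le\hat F_{x'}(y)-F_{x'}(y)+\Lambda(\epsilon h)^\alpha\le(1+\epsilon^\alpha)\tau t_n .$$
The opposite deviation is symmetric. Let $\tau\downarrow1$ and $\epsilon\downarrow0$. ∎

**Proof of Theorem 4(b).** Conditions (H) and (D1) are immediate, so only the lower bound remains. Fix $\tau,\epsilon\in(0,1)$ and a large constant $K\ge1$. Choose $M\asymp1/h$ points $y_k\in[\frac1{3b},\frac2{3b}]$ such that the windows $W_k=(y_k-Kh,y_k]$ are disjoint.

Let $A_k(u)$ be the average of $1\{Y_i\le y_k\}$ over $X_i\in[u,y_k]$. Define
$$E_k=\big\{A_k(u)\ge\tfrac12+(1-\epsilon)t\ \text{ for all }u\in(y_k-Kh,\ y_k-\epsilon h]\big\}.$$
These events depend on disjoint sets of observations, so they are independent.

*Some $E_k$ occurs.* For large $n$ and $X_i\in W_k$, the indicator $1\{Y_i\le y_k\}$ has mean $p_i=\frac12+\Lambda(y_k-X_i)^\alpha$. Let $P_k$ be the joint law of these indicators. Let $Q_k$ be the product Bernoulli law with means $q_i=\max(p_i,\frac12+t)$.

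Kolmogorov's maximal inequality gives $Q_k(E_k^c)=O(1/(nht^2))=O(1/\log n)$. By (6), uniformly in $k$,
$$\mathrm{KL}(Q_k,P_k)=(2+o(1))\sum_i(q_i-p_i)^2=\big(\tau^{2+1/\alpha}+o(1)\big)\frac{\log n}{2\alpha+1}.$$
The data processing inequality gives
$$Q_k(E_k)\log\frac1{P_k(E_k)}\le\mathrm{KL}(Q_k,P_k)+\log2 .$$
Hence $P(E_k)\ge n^{-\tau/(2\alpha+1)}$ for large $n$. Since $Mn^{-\tau/(2\alpha+1)}\to\infty$, some $E_k$ occurs with probability tending to one.

*Longer intervals.* For $u\le y_k-Kh$, monotonicity shows that $EA_k(u)$ is at least the average of the $p_i$ over $W_k$. For large $n$, this average is at least $\frac12+K^\alpha t/3$.

There are at most $n^2$ distinct averages $A_k(u)$ of this kind. By Hoeffding's inequality, with probability tending to one, each is within
$$\sqrt{2\log n/\#W_k}\le CK^{-1/2}t$$
of its mean, where $C$ does not depend on $K$. For large $K$, all these averages therefore exceed $\frac12+t$.

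*Conclusion.* With probability tending to one, there is a $k$ such that $A_k(u)\ge\frac12+(1-\epsilon)t$ for all $u\le y_k-\epsilon h$. Let $x$ be the last design point not exceeding $y_k-\epsilon h$. For large $n$ it lies in $I[2\delta_n]$.

Apply the second inequality of Lemma 5 with level $\hat F_x(y_k)$ and $L=(-\infty,y_k]$. It gives $\hat F_x(y_k)\ge A_k(u)$ for some $u\le x$. Also $F_x(y_k)\le\frac12+(2\epsilon)^\alpha t$ for large $n$. Thus
$$\Delta_n(2\delta_n)\ge\big(1-\epsilon-(2\epsilon)^\alpha\big)\tau t_n$$
with probability tending to one. Let $\tau\uparrow1$ and $\epsilon\downarrow0$. ∎
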